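\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{cnjctr}{Conjecture}
\newtheorem{hypthss}{Hypothesis}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}
\title{A short proof of Maynard's theorem on dense clusters of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Maynard's theorem that well-distributed sets of primes contain dense clusters, with its full uniformity and with its conclusion about consecutive primes. Apart from the distribution hypothesis, the first assertion of the theorem needs only the estimates of Chebyshev and Mertens. The second also uses the classical upper bound sieve for an interval.
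\end{abstract}
\maketitle

\section{Introduction}

Consider $k$ distinct linear functions $L_i(n)=a_in+b_i$ with $a_i,b_i\in\mathbb{N}$. The set $\cL=\{L_1,\dots,L_k\}$ is called \textit{admissible} when there is no prime that divides $L_1(n)\cdots L_k(n)$ for every integer $n$. This is expected to be the only requirement for simultaneous prime values.

\begin{cnjctr}[Dickson]
The members of an admissible set are simultaneously prime infinitely often.
\end{cnjctr}

Following Goldston, Pintz and Y\i ld\i r\i m \cite{GPY} and Zhang \cite{Zhang}, Maynard \cite{Small} and Tao showed that $\gg\log k$ of the functions are simultaneously prime infinitely often. Other treatments for a fixed set $\cL$ are given in \cite{Polymath} and \cite{Vatwani}. In \cite{Dense}, Maynard obtained a much more flexible theorem. It counts the successful $n\in[x,2x)$, it allows $n$ and the primes to be confined to well-distributed sets, and it allows the coefficients to be as large as a power of $x$ and $k$ as large as a power of $\log x$.

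This uniformity is what makes the proof in \cite{Dense} long. The roots of the $L_i$ may coincide modulo many primes, and four multidimensional sieve sums are estimated there while keeping track of these coincidences, of the singular series, and of the dependence on $k$.

Our purpose is to prove the same theorem without those calculations. We discard every prime modulo which two roots coincide, and we bound all the main terms by one short inequality (Lemma \ref{lmm:Model}). No asymptotic formula for a sum of multiplicative functions is needed, nor any smooth cutoff or multiple integral.

\section{Well-distributed sets}

We keep the framework of \cite[Section 2]{Dense}. For a set $\cA$ of integers, a set $\cP$ of primes and a function $L(n)=an+b$ with $a\ge1$, write
\begin{align*}
\cA(x)&=\cA\cap[x,2x), & \cA(x;q,v)&=\{n\in\cA(x):n\equiv v \bmod q\},\\
\cP_{L,\cA}(x)&=\cP\cap L(\cA(x)), & \cP_{L,\cA}(x;q,v)&=\cP\cap L(\cA(x;q,v)),
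\end{align*}
and $\phi_L(q)=\phi(aq)/\phi(a)$. Maynard's assumption on $(\cA,\cL,\cP,B,x,\theta)$, with $k=\#\cL$, consists of three estimates.

\begin{hypthss}\label{hyp}
\leavevmode
\begin{enumerate}
\item $\displaystyle\sum_{q\le x^\theta}\max_v\Bigl|\#\cA(x;q,v)-\frac{\#\cA(x)}{q}\Bigr|\ll\frac{\#\cA(x)}{(\log x)^{100k^2}}$.
\item $\displaystyle\sum_{\substack{q\le x^\theta\\(q,B)=1}}\max_{(L(v),q)=1}\Bigl|\#\cP_{L,\cA}(x;q,v)-\frac{\#\cP_{L,\cA}(x)}{\phi_L(q)}\Bigr|\ll\frac{\#\cP_{L,\cA}(x)}{(\log x)^{100k^2}}$ for each $L\in\cL$.
\item $\#\cA(x;q,v)\ll\#\cA(x)/q$ for all $q<x^\theta$ and all $v$.
\end{enumerate}
\end{hypthss}

\section{Main Result}

\begin{thrm}\label{thrm:Main}
Given $\alpha>0$ and $0<\theta<1$, there is a constant $C=C(\alpha,\theta)$ with the following property. Let $\cL=\{L_1,\dots,L_k\}$ be admissible, with
\begin{equation}\label{eq:Sizes}
1\le a_i,b_i,B\le x^\alpha
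\end{equation}
and $C\le k\le(\log x)^\alpha$. Assume Hypothesis \ref{hyp}, and let $x$ be sufficiently large in terms of $\alpha$, $\theta$ and the constants implied there. Suppose that
\begin{equation}\label{eq:Density}
\frac1k\frac{\phi(B)}{B}\sum_{i=1}^k\frac{\phi(a_i)}{a_i}\#\cP_{L_i,\cA}(x)\ge\delta\frac{\#\cA(x)}{\log x}
\end{equation}
for some $\delta>1/\log k$. Then at least $\#\cA(x)/(\log x)^k$ integers $n\in\cA(x)$ satisfy
\[\#(\{L_1(n),\dots,L_k(n)\}\cap\cP)\ge C^{-1}\delta\log k.\]
If in addition $L_i(n)=an+b_i$ with $|b_i|\le(\log x)k^{-2}$ for all $i$, then the same bound holds when we also require the primes among $L_1(n),\dots,L_k(n)$ to be consecutive primes.
\end{thrm}

This contains both assertions of \cite[Theorem 3.1]{Dense}, where $x$ is likewise taken to be large (see \cite[Section 4]{Dense}). The lower bounds stated there carry further factors $\exp(-Ck)$ and $\exp(-Ck^5)$, and the second assertion is stated for $\cP=\mathbb{P}$, $a\ll1$ and $k\le(\log x)^{1/5}$. Our constants are effective whenever those of Hypothesis \ref{hyp} are. We use the sign of $b_i$ only to ensure that $L_i(n)\ge x/2$ on $\cA(x)$, so negative $b_i$ may be allowed in the second assertion.

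We do not recover the asymptotic formulae of \cite[Proposition 6.1]{Dense}. Applications which use that proposition rather than the theorem, such as \cite[Theorem 3.3]{Dense} and \cite{FGKMT}, are outside the scope of this paper.

\section{Notation}

Constants, implied or named, depend at most on $\alpha$ and $\theta$. We write $O_*$ and $\ll_*$ when they may also depend on the constants in Hypothesis \ref{hyp}. Throughout, $k$ is large in terms of $\alpha$ and $\theta$, and $x$ is large as in Theorem \ref{thrm:Main}. We put $N=\#\cA(x)$, and assume $N>0$, since otherwise there is nothing to prove.

The letter $p$ denotes a prime, $\mathbb{P}$ is the set of all primes, $\nu(q)$ is the number of prime factors of $q$, and $\Pi(t)=\prod_{p\le t}p$. We use the classical estimates
\[\Pi(t)\le4^t,\qquad\prod_{p\le t}\Bigl(1-\frac1p\Bigr)^{-1}\sim e^\gamma\log t,\qquad\frac{n}{\phi(n)}\ll\log\log3n.\]
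For consecutive primes we also use the sieve bound \cite[Theorem 3.3]{MV}: uniformly for real $t$ and $Y\ge2$,
\begin{equation}\label{eq:Interval}
\#\{t<n\le t+Y:(n,\Pi(\sqrt Y))=1\}\ll Y/\log Y.
\end{equation}

\section{Outline}

As in \cite{GPY}, we look for weights $w_n\ge0$ under which the average number of $i$ with $L_i(n)\in\cP$ is large. Hypothesis \ref{hyp} reduces this to a question about a random residue class. Three observations keep the argument short.

First, the primes at which the $L_i$ fail to have $k$ distinct roots all divide an integer of size $x^{O(k^2)}$. Omitting them from the sieve, together with all primes up to $z\asymp\log x$, therefore costs a factor $O(\log\log x)$ in the density of primes. We regain this factor by removing the multiples of primes up to $z$ exactly. The error terms in Hypothesis \ref{hyp} are too weak to let us fix one class modulo $\Pi(z)$, as in the usual $W$-trick. They do let us keep all the surviving classes, by Legendre's inclusion--exclusion formula. The small primes then contribute a common factor, which we never have to evaluate.

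Second, for the remaining primes the events $p\mid L_i(n)$ are distributed exactly as independent events, conditioned on no prime dividing two of the $L_i(n)$. For independent events the sieve's quadratic form is diagonal. If its coefficients are nonnegative and decreasing, the conditioning changes it by a factor of at most $2$. Monotonicity thus takes the place of smoothness, and step functions can be used.

Third, we may pass to a small subset of $\cL$, as is done in \cite{Dense}. After this, a loss of $(\log x)^{O(k)}$ in the count is harmless. So Cauchy--Schwarz and a trivial bound for $\sum w_n^2$ replace the study of small prime factors of the $L_i(n)$.

Several ingredients are borrowed. The shape of our coefficients, a truncated product analysed by a probabilistic inequality, is due to Maynard and Tao \cite{Small,Polymath}; our step function is a dyadic version of their function $1/(1+At)$. Excluding unwanted primes by one more Selberg sieve factor follows \cite{Dense}, as does the treatment of remainders. Expanding a sieve weight in local factors of mean zero is a form of Selberg's diagonalization; compare the local models of \cite{RSP}. The closest recent construction known to us is in Radomskii \cite[Section 3]{Radomskii}, who adapts it from reference [5] of that paper. He uses a truncated product of such factors, and deletes the primes dividing differences of shifts, in order to make many linear functions simultaneously composite. What we add is the use of Legendre's sieve to pay for the deleted primes, and the conditioning argument of Lemma \ref{lmm:Model}.

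\section{Proof of Theorem \ref{thrm:Main}}

Everything we need from the sieve is contained in the next statement.

\begin{prpstn}\label{prpstn:Main}
Let $\cL$ be admissible, with $k$ sufficiently large and $k\le(\log x)^{1/5}$. Assume \eqref{eq:Sizes}, Hypothesis \ref{hyp}, and \eqref{eq:Density} with some $\delta\ge1/k$. Then there are weights $w_n\ge0$ and a number $X\ge N(\log x)^{-k}$ such that, for a constant $c>0$,
\begin{enumerate}
\item $\displaystyle\sum_{n\in\cA(x)}w_n\le3X$;
\item $\displaystyle\sum_{n\in\cA(x)}\sum_{i=1}^k\one_\cP(L_i(n))w_n\ge5c\delta X\log k$;
\item $\displaystyle\sum_{n\in\cA(x)}w_n^2\le N(\log x)^{31k}$;
\item if $L_i(n)=an+b_i$ with $|b_i|\le H=(\log x)k^{-2}$ for all $i$, and $Z(n)$ is the number of primes in $[an-H,an+H]$ other than the $L_i(n)$, then
\[\sum_{n\in\cA(x)}Z(n)w_n\ll X/k^2.\]
\end{enumerate}
\end{prpstn}

\begin{proof}[Proof of Theorem \ref{thrm:Main}]
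We begin under the assumptions of the proposition. Put $m=c\delta\log k$. In the situation of (4) let $Z(n)$ be as defined there, and otherwise let $Z(n)=0$. Since $m\ge c(\log k)/k$ and $k$ is large,
\[S=\sum_{n\in\cA(x)}\Bigl(\sum_{i=1}^k\one_\cP(L_i(n))-m-kZ(n)\Bigr)w_n\ge2mX-O(X/k)\ge mX.\]
Let $\mathcal{G}$ be the set of $n\in\cA(x)$ for which the bracket is positive. For such $n$ we have $Z(n)=0$, and $L_i(n)\in\cP$ for more than $m$ indices $i$. The bracket never exceeds $k$, so Cauchy--Schwarz and (3) give
\[\#\mathcal{G}\ge\frac{(mX)^2}{k^2N(\log x)^{31k}}\ge\frac{2N}{(\log x)^{40k}}.\]
There are at most $k^2$ integers at which two of the $L_i$ agree. Part (3) of Hypothesis \ref{hyp}, applied to a class that meets $\cA(x)$, gives $N\gg_*x^\theta$. Hence $k^2\le N(\log x)^{-40k}$, and at least $N(\log x)^{-40k}$ integers $n\in\cA(x)$ satisfy
\begin{equation}\label{eq:Good}
\#(\{L_1(n),\dots,L_k(n)\}\cap\cP)\ge c\delta\log k,\qquad Z(n)=0.
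\end{equation}

Now let $\cL$ be as in the theorem, and put $\ell=\lfloor k^{1/(5\alpha+2)}\rfloor$. For large $C$ we have
\[\ell\le(\log x)^{1/5},\qquad40\ell\le k,\qquad\delta\ge1/\ell,\qquad\log\ell\gg\log k.\]
Retain the $\ell$ functions with the largest summands in \eqref{eq:Density}. They form an admissible set which satisfies Hypothesis \ref{hyp}, and \eqref{eq:Density} with the same $\delta$. Applying \eqref{eq:Good} to this set proves the first assertion.

For the second, all $k$ values $L_i(n)$ lie within $(\log x)\ell^{-2}$ of $an$, and $Z(n)=0$ shows that every prime in this interval is one of them. The primes among these values are therefore consecutive.
\end{proof}

\section{Initial Considerations}

From now on the assumptions of Proposition \ref{prpstn:Main} are in force. Put
\[R=x^{\theta/6},\qquad z=\lfloor\tfrac12\log R\rfloor,\qquad D=B\,\Pi(z)\prod_{i}a_i\prod_{i<j}|a_ib_j-a_jb_i|,\]
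so that $\Pi(z)\le R$. Admissibility gives $(a_i,b_i)=1$, so no two of the $L_i$ are proportional and $D\ne0$. As $\log D\ll k^2\log x$, we have
\begin{equation}\label{eq:D}
D/\phi(D)\ll\log\log x.
\end{equation}
We sieve by the prime factors of the coprime integers
\[W=\prod_{p\le z,\ p\nmid B}p,\qquad Q=\prod_{p\le R,\ p\nmid D}p.\]

Modulo any $p\mid Q$, each $L_i$ has exactly one root, and these $k$ roots are distinct. Call a further linear function $L_0$ \textit{auxiliary} if its coefficients are coprime and it has, modulo each $p\mid Q$, exactly one root, different from these $k$. Every $p\mid Q$ satisfies $p>z>k+1$, so the Chinese remainder theorem supplies an auxiliary function of the form $n+b$.

Let $\cD$ be the set of divisors of $Q$. For $p\mid Q$ and $r\in\cD$ define
\begin{align*}
h(p)&=p-k-1,&h(r)&=\prod_{p\mid r}h(p),\\
\psi_p(n)&=\begin{cases}-1,&p\mid n,\\1/h(p),&p\nmid n,\end{cases}&\psi_r(n)&=\prod_{p\mid r}\psi_p(n).
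\end{align*}
For $\br\in\cD^s$, whose components need not be coprime, let $h(\br)=h(r_1)\cdots h(r_s)$. To a function $y:\cD^s\to[0,\infty)$ we attach
\[F_y(n_1,\dots,n_s)=\sum_{\br\in\cD^s}y(\br)\prod_{i=1}^s\psi_{r_i}(n_i),\qquad\|y\|^2=\sum_{\br\in\cD^s}\frac{y(\br)^2}{h(\br)}.\]
The value of $F_y$ depends only on the numbers $(n_i,Q)$. We call $y$ \textit{decreasing} if $y(\br)\ge y(\br')$ whenever $r_i\mid r_i'$ for all $i$. If $(n_i,Q)=1$, then $\psi_{r_i}(n_i)=1/h(r_i)$, so $F_y$ reduces to the function $F_{y^{(i)}}$ of the other variables, where
\[y^{(i)}=\sum_{r_i\in\cD}\frac{y(\br)}{h(r_i)}.\]
If $y$ is decreasing then so is $y^{(i)}$. We also need the one-dimensional sums
\[\sigma_t(n)=\sum_{r\in\cD,\ r\le t}\psi_r(n),\qquad M(t)=\sum_{r\in\cD,\ r\le t}\frac1{h(r)}.\]
Note that $\sigma_t(n)=M(t)$ when $(n,Q)=1$.

Let $\chi(n)$ be the indicator of the condition $(L_1(n)\cdots L_k(n),W)=1$. With the function $y$ of Lemma \ref{lmm:Choice} below, our weights are
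\[w_n=\chi(n)f(n)^2,\qquad f(n)=F_y(L_1(n),\dots,L_k(n)).\]
Given an auxiliary function $L_0$, we also put
\[w_n(L_0)=\one_{(L_0(n),\Pi(z))=1}\,\sigma_R(L_0(n))^2\,w_n.\]
All these functions of $n$ have period $\Pi(R)$. We write $\E$ for the mean over $n$ modulo $\Pi(R)$, and $\E_i$ for the mean over those classes with $(L_i(n),\Pi(R))=1$. Under either mean, the residues of $n$ modulo different primes $p\le R$ are independent.

\section{Preparatory Lemmas}

\begin{lmm}\label{lmm:Model}
Let $s\le k+1$, and let $y:\cD^s\to[0,\infty)$ be decreasing. Choose $\bd$ at random among the vectors in $\cD^s$ with pairwise coprime components, with probability proportional to $1/h(\bd)$. Then the mean of $F_y(\bd)^2$ lies between $\frac12\|y\|^2$ and $2\|y\|^2$.
\end{lmm}

\begin{proof}
First choose $\bd$ from the whole of $\cD^s$, with probability proportional to $1/h(\bd)$. The events $p\mid d_i$ are then independent, with probability $1/(h(p)+1)=1/(p-k)$. So the variables $\psi_p(d_i)$ are independent, with mean $0$ and variance $1/h(p)$. The products $\prod_i\psi_{r_i}(d_i)$ are therefore orthogonal, and $F_y^2$ has mean exactly $\|y\|^2$.

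For $p\mid Q$ and $i<j$, call the event $p\mid(d_i,d_j)$ a \textit{collision}. The probabilities of all the collisions add up to at most
\[k^2\sum_{p>z}\frac1{(p-k)^2}\le\frac{k^2}{z-k}\le\frac12.\]
Condition on one collision. Then $\psi_p(d_i)=\psi_p(d_j)=-1$, and the other variables keep their joint distribution. Thus $F_y$ becomes an orthogonal sum over the $\br$ with $p\nmid r_ir_j$, with coefficients
\[\bigl(y(\br)-y(\br^{i})\bigr)-\bigl(y(\br^{j})-y(\br^{ij})\bigr),\]
where the superscripts mark the components that are multiplied by $p$. Both brackets lie in $[0,y(\br)]$, so their difference is at most $y(\br)$ in absolute value. Hence the conditional mean of $F_y^2$ is at most $\|y\|^2$.

Let $\Omega$ be the event that no collision occurs. By the union bound, $\Omega$ has probability between $\frac12$ and $1$, and $\one_\Omega F_y^2$ has mean between $\frac12\|y\|^2$ and $\|y\|^2$. Conditioning on $\Omega$ gives the distribution in the statement, and the lemma follows.
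\end{proof}

\begin{lmm}\label{lmm:M}
We have $M(t)\asymp\log t/\log\log x$ for $z\le t\le R$. Moreover, $\prod_{p\mid Q}(1+1/h(p))\le\log x$.
\end{lmm}

\begin{proof}
Since $1+1/h(p)=(1-1/p)^{-1}(1+O(k/p^2))$ and $k<z$, Mertens' estimate gives
\[M(t)\le\prod_{p\mid Q,\ p\le t}\Bigl(1+\frac1{h(p)}\Bigr)\ll\frac{\log t}{\log z}.\]
This proves both upper bounds. Every positive integer up to $t$ is the product of an integer composed of primes dividing $D$ and an integer whose radical is some $r\in\cD$ with $r\le t$. The reciprocals of the integers with radical $r$ sum to $1/\phi(r)\le1/h(r)$. Hence
\[\log t\le\sum_{n\le t}\frac1n\le\frac{D}{\phi(D)}M(t),\]
and \eqref{eq:D} gives the lower bound.
\end{proof}

\begin{lmm}\label{lmm:Choice}
There are a number $I\ge1$ and a decreasing function $y:\cD^k\to[0,1]$, supported on $r_1\cdots r_k\le R$, such that
\[\|y\|^2\le I^k,\qquad\|y^{(i)}\|^2\gg\frac{\log k}{k}\,\frac{\log x}{\log\log x}\,I^k\quad(1\le i\le k).\]
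\end{lmm}

\begin{proof}
Let $0<\eta\le1/2$ be a constant to be chosen, and put
\[J=\lfloor\log k\rfloor,\qquad T=R^{\eta/(kJ)},\qquad T_j=T^{2^j},\qquad g(r)=\sum_{j=1}^J2^{-j}\one_{r\le T_j}.\]
For $1\le j\le J$ we have $z\le T_j\le R^{1/2}$. So Lemma \ref{lmm:M} gives $M(T_j)\asymp2^ju$, where $u=\log T/\log\log x$. With $r$ running over $\cD$, and with implied constants independent of $\eta$, we obtain
\begin{align*}
G:=\sum_r\frac{g(r)}{h(r)}&=\sum_j2^{-j}M(T_j)\asymp Ju,\\
I:=\sum_r\frac{g(r)^2}{h(r)}&=\sum_{j,l}2^{-j-l}M(T_{\min(j,l)})\asymp u\sum_{j,l}2^{-\max(j,l)}\asymp u,\\
\sum_r\frac{g(r)^2\log r}{h(r)}&\ll u\log T\sum_{j,l}2^{-|j-l|}\ll uJ\log T\ll\frac{\eta I\log R}{k}.
\end{align*}
Fix $\eta$ so that the last sum is at most $I(\log R)/(4k)$. Since $u\to\infty$ with $x$, we have $I\ge1$. Now take
\[y(\br)=g(r_1)\cdots g(r_k)\one_{r_1\cdots r_k\le R}.\]
This is decreasing, has values in $[0,1]$, and satisfies $\|y\|^2\le I^k$.

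Choose the $r_j$ with $j\ne i$ independently, giving the value $r$ probability $g(r)^2/(Ih(r))$. The logarithm of their product has mean at most $\frac14\log R$. By Markov's inequality, the product is at most $R^{1/2}$ with probability at least $\frac12$. In that case $y^{(i)}=G\prod_{j\ne i}g(r_j)$, because $g$ vanishes beyond $R^{1/2}$. Therefore
\[\|y^{(i)}\|^2\ge\tfrac12G^2I^{k-1}\gg J^2uI^k=\frac{\eta J\log R}{k\log\log x}I^k.\qedhere\]
\end{proof}

The remaining two lemmas allow us to pass from means to sums over $\cA(x)$. By a \textit{$K$-expansion} of a function $\Phi$ on the integers we mean an identity
\[\Phi(n)=\sum_{\substack{q\mid\Pi(R)\\q\le R^5}}\ \sum_{v\bmod q}\beta(q,v)\one_{n\equiv v\bmod q},\qquad\text{with}\quad\sum_{v\bmod q}|\beta(q,v)|\le(\log x)^KK^{\nu(q)}.\]

\begin{lmm}\label{lmm:Expansion}
The function $w_n$ has a $4k$-expansion whose moduli are coprime to $B$. Each $w_n(L_0)$ has a $4k$-expansion, and $w_n^2$ has a $15k$-expansion.
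\end{lmm}

\begin{proof}
Substituting $\psi_p(n)=1/h(p)-(1+1/h(p))\one_{p\mid n}$ gives
\[f(n)=\sum_{\substack{\bd\in\cD^k\\d_1\cdots d_k\le R}}\lambda_\bd\prod_{i=1}^k\one_{d_i\mid L_i(n)}.\]
As $0\le y\le1$, Lemma \ref{lmm:M} shows that
\[|\lambda_\bd|\le\prod_{i=1}^k\Bigl(\prod_{p\mid d_i}\Bigl(1+\frac1{h(p)}\Bigr)\sum_{r\mid Q/d_i}\frac1{h(r)}\Bigr)=\prod_{p\mid Q}\Bigl(1+\frac1{h(p)}\Bigr)^k\le(\log x)^k.\]
The same holds for $\sigma_R(L_0(n))f(n)$, with $k+1$ functions in place of $k$ and $R^2$ in place of $R$.

Raise such a sum, involving $s$ functions, to the power $e$. The terms are indexed by $e$ vectors $\bd$. A term vanishes identically if it asks one prime to divide two different functions. Otherwise it is a multiple of the indicator of one class modulo $q$, the product of the primes that occur. At most $((2^e-1)s)^{\nu(q)}$ terms have modulus $q$, since each $p\mid q$ selects one function and a nonempty subset of the $e$ vectors. We need the cases $(s,e)=(k,2)$, $(k+1,2)$ and $(k,4)$. In each of them $q\mid Q$ and $q\le R^4$, and the coefficients are at most $(\log x)^{es}$ in absolute value.

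It remains to multiply by $\chi(n)$, or by $\chi(n)\one_{(L_0(n),\Pi(z))=1}$. This factor excludes at most $k+1$ classes modulo each prime dividing $W$, or $\Pi(z)$, respectively. By inclusion--exclusion it is a signed sum of indicators of classes, with at most $(k+1)^{\nu(q')}$ terms for each divisor $q'$ of that number. As $q'\le R$ and $(q',Q)=1$, multiplying out gives the required expansions. For $w_n$ all the moduli divide $WQ$, which is coprime to $B$.
\end{proof}

\begin{lmm}\label{lmm:Transfer}
Suppose that $\Phi$ has a $K$-expansion, where $K\in\mathbb{N}$.

(i) We have $\sum_{n\in\cA(x)}\Phi(n)\ll_*N(\log x)^{2K}$.

(ii) If $K=4k$, then $\sum_{n\in\cA(x)}\Phi(n)=N\,\E\Phi+O_*(N(\log x)^{-k^2})$.

(iii) If $K=4k$ and the moduli are coprime to $B$, then for $1\le i\le k$
\[\sum_{n\in\cA(x)}\one_\cP(L_i(n))\Phi(n)=\#\cP_{L_i,\cA}(x)\,\E_i\Phi+O_*(N(\log x)^{-k^2}).\]
\end{lmm}

\begin{proof}
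For any $A\in\mathbb{N}$, Mertens' estimate gives
\begin{equation}\label{eq:Divisor}
\sum_{q\mid\Pi(R)}\frac{A^{\nu(q)}}{\phi(q)}\le\prod_{p\le R}\Bigl(1+\frac1{p-1}\Bigr)^A\le(\log x)^A.
\end{equation}
Since $R^5<x^\theta$, this and part (3) of Hypothesis \ref{hyp} prove (i).

The class $v\bmod q$ has probability $1/q$ under $\E$. Under $\E_i$ it has probability $1/\phi_{L_i}(q)$ if $(L_i(v),q)=1$, and $0$ otherwise. In the latter case $\cP_{L_i,\cA}(x;q,v)$ is empty, because $L_i(n)>R$ on $\cA(x)$. So the errors in (ii) and (iii) are at most $(\log x)^K\sum_qK^{\nu(q)}E_q$. Here $q$ runs over the moduli of the expansion, and $E_q$ is the maximum appearing in part (1) or part (2) of Hypothesis \ref{hyp}, respectively.

In both cases $\sum_qE_q\ll_*N(\log x)^{-100k^2}$. Also $E_q\ll_*N/\phi(q)$, by part (3) and the inequality $\phi_{L_i}(q)\ge\phi(q)$. By Cauchy--Schwarz and \eqref{eq:Divisor} with $A=K^2$, the errors are
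\[\ll_*(\log x)^{4k}\bigl(N(\log x)^{16k^2}\bigr)^{1/2}\bigl(N(\log x)^{-100k^2}\bigr)^{1/2}\le N(\log x)^{-k^2}.\qedhere\]
\end{proof}

\section{Proof of Proposition \ref{prpstn:Main}}

We first bound the means of $\chi$ and of $f^2$. Put $V=\E\chi$. By admissibility, $\chi$ excludes at most $\min(k,p-1)$ classes modulo $p$, so
\[V\ge\frac1{k!}\prod_{k<j\le z}\Bigl(1-\frac kj\Bigr)=\frac{(z-k)!}{z!}\ge(\log x)^{-k}.\]
Every class modulo $W$ counted by $\chi$ is among the $\phi_{L_i}(W)$ classes with $(L_i(n),W)=1$. Hence
\begin{equation}\label{eq:Chi}
\E_i\chi=\frac{VW}{\phi_{L_i}(W)}=V\prod_{p\le z,\ p\nmid a_iB}\Bigl(1-\frac1p\Bigr)^{-1}\gg V\frac{\phi(a_i)}{a_i}\frac{\phi(B)}{B}\log\log x.
\end{equation}

Next let $L_0$ be any auxiliary function, and put $d_j=(L_j(n),Q)$ for $0\le j\le k$. These numbers are pairwise coprime. Modulo $p\mid Q$, each of the $k+1$ functions has one root, and $h(p)$ classes remain. So each pairwise coprime $\bd\in\cD^{k+1}$ arises from exactly $h(Q)/h(\bd)$ classes modulo $Q$. Under $\E$, the vector $\bd$ therefore has the distribution of Lemma \ref{lmm:Model} with $s=k+1$. For $t\ge1$, that lemma applied to the decreasing function $\one_{r_0\le t}\,y(r_1,\dots,r_k)$ gives
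\begin{equation}\label{eq:Upper}
\E\bigl[\sigma_t(L_0(n))^2f(n)^2\bigr]\le2M(t)I^k.
\end{equation}
The case $t=1$ reads $\E f^2\le2I^k$.

Passing to $\E_i$ conditions $\bd$ on $d_i=1$. The other components then have the distribution of Lemma \ref{lmm:Model} with $s=k$, and $f$ reduces to $F_{y^{(i)}}$. Applying that lemma to $\one_{r_0=1}\,y^{(i)}$, and then Lemma \ref{lmm:Choice}, we find
\begin{equation}\label{eq:Lower}
\E_if^2\ge\tfrac12\|y^{(i)}\|^2\gg\frac{\log k}{k}\,\frac{\log x}{\log\log x}\,I^k.
\end{equation}

Now set $X=NVI^k$. Then $X\ge N(\log x)^{-k}$, so the error terms in Lemma \ref{lmm:Transfer}(ii) and (iii) are at most $X/(\log x)^2$ in absolute value. Lemma \ref{lmm:Expansion} supplies the expansions needed below.

\begin{proof}[Proof of (1), (2) and (3)]
Since $(W,Q)=1$, the functions $\chi$ and $f$ are independent under $\E$ and under each $\E_i$. Thus $\E w_n\le2VI^k$, and (1) follows from Lemma \ref{lmm:Transfer}(ii).

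When we multiply \eqref{eq:Chi} by \eqref{eq:Lower}, the factors $\log\log x$ cancel. With \eqref{eq:Density} this gives
\[\sum_{i=1}^k\#\cP_{L_i,\cA}(x)\,\E_iw_n\gg\delta X\log k.\]
The errors from Lemma \ref{lmm:Transfer}(iii) total at most $kX/(\log x)^2$, which is negligible because $\delta\ge1/k$ and $k^2\le\log x$. This proves (2). Part (3) follows from Lemma \ref{lmm:Transfer}(i) with $K=15k$.
\end{proof}

\begin{proof}[Proof of (4)]
If $n\ge x$, $|b|\le H$ and $(a,b)>1$, then $an+b$ is composite. So let $b$ run over the integers in $[-H,H]$ which are coprime to $a$ and different from all the $b_i$. As $k$ is large, we have $0<|b-b_i|\le2H\le z$. Hence $L_{0,b}(n)=an+b$ is auxiliary.

If $n\in\cA(x)$ and $an+b$ is prime, then this prime exceeds $R$, and so $w_n(L_{0,b})=M(R)^2w_n$. Consequently
\[Z(n)w_n\le M(R)^{-2}\sum_bw_n(L_{0,b}).\]
By \eqref{eq:Upper} and the independence of the residues modulo $\Pi(z)$ and $Q$,
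\[\sum_b\E w_n(L_{0,b})\le2M(R)I^k\,\E\Bigl[\chi(n)\sum_b\one_{(an+b,\Pi(z))=1}\Bigr].\]
Since $(\log x)^{3/5}\le H\le z/2$, the bound \eqref{eq:Interval} shows that the inner sum is $O(H/\log\log x)$ for every $n$. Lemma \ref{lmm:Transfer}(ii) and Lemma \ref{lmm:M} now give
\[\sum_{n\in\cA(x)}Z(n)w_n\ll\frac{XH}{M(R)\log\log x}+\frac{XH}{(\log x)^2}\ll\frac{XH}{\log x}=\frac{X}{k^2}.\qedhere\]
\end{proof}

\end{document}
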